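# Stretched Exponential Tails of the Stress for Random Elliptic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic equations with a lognormal coefficient $a$ are standard models of uncertain elastic bodies and aquifers. The flux $a\nabla u$ is the stress in the first case and the Darcy velocity in the second. Existing estimates bound its tail by a lognormal one. We prove that in every dimension $d\ge2$ the tail is stretched exponential, and we find the exponent. Let $\log a$ have Matérn smoothness $\nu$ and put $\nu_*=\min(\nu,2)$. For the maximal stress in a bounded body the exponent is $2\nu_*/(d-1)$, uniformly as the noise level tends to zero. For the flux in an infinite medium it is the reciprocal of $\min(d-1,2)+(d-1)/(2\nu_*)$. A main ingredient is a deterministic pointwise bound on the flux that is polynomial in $\log a$, with the optimal power.

## 1. Introduction

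A structure fails when the load at some point exceeds what the material can bear. A contaminant arrives early when groundwater moves unusually fast. Both are rare events for the equation
$$-\nabla\cdot(a(x)\nabla u(x))=f(x),\tag{1}$$
and both concern the flux $q=a\nabla u$. In mechanics $q$ is the stress, and in hydrogeology $-q$ is the Darcy velocity. The coefficient is known only statistically. The customary model (Freeze, 1975) is
$$a(x)=a_0(x)e^{-\sigma\xi(x)},\tag{2}$$
where $\xi$ is a Gaussian field and $\sigma>0$ is the noise level.

We ask how fast the probability of a flux larger than $b$ decays as $b\to\infty$. We consider a bounded body under a given force and an infinite medium under a given mean gradient. Since $q$ contains the factor $a$, one might expect a decay like $\exp(-c\log^2b)$. We show that it is $\exp(-b^{\gamma+o(1)})$ instead, and we compute $\gamma$ in both settings.

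Li et al. (2017) obtained sharp rare-event asymptotics for differentiable functionals of $u$ when both $\sigma$ and the deviation level tend to zero. Tong et al. (2021) approach smooth functionals through PDE-constrained optimization. For fixed $\sigma$ and $d=1$, Liu and Zhou (2013, 2014) found the tail of the maximal strain $\max|u'|$, which is of lognormal type. Liu et al. (2015) proposed a simulation method for that failure problem and pointed to the lack of large deviation results for $d\geq2$. In one dimension the stress is bounded by $\|f\|_{L^1}$, so its tail is a multidimensional question.

For $d\ge2$, the regularity estimates of uncertainty quantification (Charrier, 2012; Charrier et al., 2013) are polynomial in $\max a$ and $1/\min a$, and so they give only lognormal tail bounds. In the infinite medium, Clozeau et al. (2024) proved bounds of lognormal type for the corrector and its energy density; see Gloria and Qi (2026) for lattice models. Simulated velocities have also been fitted by lognormal laws (Westbroek et al., 2019). To our knowledge, neither a lighter upper bound for the flux nor a matching lower bound has been published.

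Several ideas in the proofs come from earlier work. Funnel-shaped defects were identified as a source of large currents in resistor networks by Machta and Guyer (1987) and Chan et al. (1989). The bound on the current through a level set is classical (Talenti, 1976). A large drift is removed by a moving frame, as in Caffarelli and Vasseur (2010). We combine Gaussian isoperimetry with a deterministic estimate under Cameron–Martin shifts, as in Friz and Oberhauser (2010). We work on well-chosen spheres, as in Bella and Schäffner (2021), and modify fields around inclusions in the manner of Jikov et al. (1994).

Section 2 describes the models and states the results. Section 3 contains the proofs, with the supporting lemmas proved in Appendix A.

## 2. Main results

### 2.1. The problem setup

Throughout, $d\ge2$. We write $x=(x_1,x')$, $B_R=B_R(0)$, and $\langle v\rangle_B$ for the average of $v$ over $B$. For $s\in(0,2]$, $|v|_s$ is the norm of $v$ in $C^{0,s}$ if $s\le1$ and in $C^{1,s-1}$ if $s>1$, over the domain under consideration.

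*The bounded body.* Let $u$ solve (1) in a domain $U$, with $u=0$ on $\partial U$ and $a$ given by (2). The failure probability is
$$\omega(b,\sigma)=\mathbb P\Big\{\max_{\bar U}|a\nabla u|>b\Big\}.$$

*The infinite medium.* Let $a=e^{-\sigma\xi}$ on $\mathbb R^d$ with $\xi$ stationary. The harmonic coordinates $\psi_1,\dots,\psi_d$ are the solutions of
$$\nabla\cdot(a\nabla\psi_i)=0,\qquad \nabla\psi_i\text{ stationary},\qquad \mathbb E\nabla\psi_i=e_i,\qquad \mathbb E\,a|\nabla\psi_i|^2<\infty .$$
They exist and are unique up to constants (Bella et al., 2018). We write $\psi=\psi_1$ and $q=a\nabla\psi$. Our assumptions are invariant under rotations, so the choice of $e_1$ is no restriction.

### 2.2. Asymptotic results

**Assumption.**

- **A1.** The field $\xi$ is a continuous, centered, stationary Gaussian field on $\mathbb R^d$ with integrable covariance. For some $\nu>0$, its spectral density lies between two positive multiples of $(1+|k|^2)^{-\nu-d/2}$.
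- **A2.** The domain $U$ is bounded and smooth, $a_0\in C^2(\bar U)$ is positive, and $f\in C^1(\bar U)$ is not identically zero.

All Matérn fields satisfy A1, including the exponential covariance ($\nu=1/2$). Put
$$\nu_*=\min(\nu,2),\qquad p=\min(d,3),\qquad m=\nu+d/2,$$
$$\gamma_U=\frac{2\nu_*}{d-1},\qquad \gamma_\infty=\Big(p-1+\frac{d-1}{2\nu_*}\Big)^{-1}.$$

**Theorem 1.** *Under A1 and A2, for all $\varepsilon,\sigma_0>0$ there is $b_0$ such that*
$$\exp\big(-\sigma^{-2}b^{\gamma_U+\varepsilon}\big)\le\omega(b,\sigma)\le\exp\big(-\sigma^{-2}b^{\gamma_U-\varepsilon}\big)$$
*for all $b\ge b_0$ and $0<\sigma\le\sigma_0$.*

**Theorem 2.** *Under A1, for every $\sigma>0$ the flux in the infinite medium satisfies*
$$\mathbb P\{|q(0)|>b\}=\exp\big(-b^{\gamma_\infty+o(1)}\big)\quad\text{as }b\to\infty.$$
*The same holds with $\max_{\bar B_1}|q|$ in place of $|q(0)|$.*

Some values of the exponents are listed below.

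| | $d=2,\ \nu=\frac12$ | $d=2,\ \nu\ge2$ | $d=3,\ \nu=\frac12$ | $d=3,\ \nu\ge2$ |
|---|---|---|---|---|
| $\gamma_U$ | $1$ | $4$ | $1/2$ | $2$ |
| $\gamma_\infty$ | $1/2$ | $4/5$ | $1/4$ | $2/5$ |

The exponents reflect a simple mechanism. With probability about $e^{-T}$ the medium contains a neck of radius $T^{-1/(2\nu_*)}$ through which a current is forced. In a bounded body this current is limited by the total force. In the infinite medium, the same cost also pays for a conducting wire of length about $T$, which collects a current of about $T^{p-1}$.

Integrating the tails, and using the Borel–Cantelli lemma along dyadic radii, gives the next corollary.

**Corollary 1.** *The moment $\mathbb E\exp(|q(0)|^\theta)$ is finite for $\theta<\gamma_\infty$ and infinite for $\theta>\gamma_\infty$. The analogous threshold for the maximal stress in $U$ is $\gamma_U$. In the infinite medium, almost surely $\max_{\bar B_R}|q|\le(\log R)^{1/\gamma_\infty+o(1)}$ as $R\to\infty$.*

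The theorems identify the exponents but not the factor $b^{o(1)}$. Their upper bounds use only the upper bound on the spectral density, so they also hold for the squared-exponential covariance with $\nu_*=2$. We do not prove the lower bounds for that covariance.

### 2.3. Deterministic estimates

Classical estimates for $a\nabla u$ grow exponentially with $\log a$. The next theorem shows that the true growth is polynomial.

**Theorem 3.** *Let $U$ be bounded and smooth, and let $s\in(0,2]$. There is $C=C(U,s)$ such that, for every positive $a$ with $|\log a|_s<\infty$, the solution of (1) vanishing on $\partial U$ satisfies*
$$\max_{\bar U}|a\nabla u|\le C\,(1+|\log a|_s)^{(d-1)/s}\,\|f\|_{C^1(\bar U)}.$$

The power $(d-1)/s$ is optimal. With a smaller power, the argument of Section 3.1 would contradict the lower bound of Theorem 1 for $\nu$ slightly above $s$.

We say that $u$ has *current bound* $F$ in a set $D$ if
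$$\int_{D\cap\{\lambda_1<u<\lambda_2\}}a|\nabla u|^2\le F\,(\lambda_2-\lambda_1)\qquad\text{for all }\lambda_1<\lambda_2 .$$
Let $\Theta(t)=\int_0^t\mathbf 1_{(\lambda_1,\lambda_2)}$. Testing the Dirichlet problem with $\Theta(u)$ shows that
$$F=\|f\|_{L^1}\tag{3}$$
is a current bound in $U$. Next, let $f=0$ and let $\chi\ge0$ be a compactly supported Lipschitz function equal to $1$ on $D$. Testing with $\chi\Theta(u)$ gives the current bound
$$F=\int|a\nabla u|\,|\nabla\chi|.\tag{4}$$

**Proposition 1.** *Let $s\in(0,2]$. Let $u$ solve (1) in $B_2$ with $f$ bounded, and let it have current bound $F$ there. With $K=1+|\log a|_s$,*
$$\sup_{B_1}|a\nabla u|\le C(d,s)\big(K^{(d-1)/s}F+\|f\|_\infty\big).$$

The lower bounds use a wire with many necks. Call $s$ *admissible* if $0<s\le2$ and $s<\nu$. Fix $\kappa\in(0,1/2]$ and $\beta>0$. For large $L$ put
$$r=L^{-\beta},\quad n=\lfloor L^\kappa\rfloor,\quad \ell=L/n,\quad \Lambda=L^{\kappa/7},\quad z_i=i\ell e_1\ \ (0\le i<n).$$

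**Proposition 2.** *For all sufficiently large $L$ there is $h\in C_c^\infty(B_{2L})$ with*
$$\|h\|_{H^m}\le C(\log L)^3\big(L^{1/2}+nr^{-\nu_*}\big),\qquad |h|_s\le C_s(\log L)^3r^{-\nu_*}\ \text{ for admissible }s,\tag{5}$$
*that has the following property. Let $D\supset\bar B_{2L}$ be a bounded domain or $\mathbb R^d$. Let $\bar a>0$ be continuous, $\bar\psi\in C^1(D)$ and $\bar q=\bar a\nabla\bar\psi$. Suppose that*
$$\bar a,\ \bar a^{-1},\ |\nabla\bar\psi|\le\Lambda\quad\text{and}\quad|\bar\psi(x)-\bar\psi(0)-x_1|\le L/10\quad\text{on }B_{2L},\tag{6}$$
*and that $\nabla\cdot\bar q=0$ in $B_8(z_i)$ for $1\le i<n$. Put $a=\bar ae^h$. Let $\mathcal V=H_0^1(D)$ if $D$ is bounded, and $\mathcal V=\{v\in H^1_{\rm loc}:\int a|\nabla v|^2<\infty\}$ otherwise. If $\psi\in\bar\psi+\mathcal V$ is of class $C^1$ and*
$$\int(a\nabla\psi-\bar q)\cdot\nabla v=0\quad\text{for all }v\in\mathcal V,\tag{7}$$
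*then*
$$\max_{1\le i<n}\big\langle|a\nabla\psi|\big\rangle_{B_{3r}(z_i)}\ge L^{p-1-\kappa}r^{1-d}.$$

## 3. Technical proofs

Constants $C,c>0$ may change from line to line. They may depend on the fixed data and exponents, but never on the large parameters $b,K,L,N,R,T$. The deterministic results are proved in Sections 3.3 and 3.4, independently of Sections 3.1 and 3.2.

Under A1, the Cameron–Martin space of $\xi$ is $H^m(\mathbb R^d)$ with an equivalent norm. It embeds in $C^s$ for every admissible $s$. We use the following standard facts (Borell, 1975; Sudakov and Tsirelson, 1974; Bogachev, 1998).

**Lemma 1.**

1. *On a bounded domain and for admissible $s$, $\mathbb P\{|\xi|_s>t\}\le e^{-ct^2}$ for large $t$, and $\mathbb P\{|\xi|_s<\delta\}>0$ for all $\delta>0$.*
2. *If $\mathbb P(\mathcal A)\ge1/2$, then outside an event of probability $e^{-T/2}$ we can write $\xi=\bar\xi+g$ with $\bar\xi\in\mathcal A$ and $\|g\|_{H^m}^2\le CT$.*
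3. *Translation by $g\in H^m$ preserves null sets, and $\mathbb P(\mathcal A+g)\ge\mathbb P(\mathcal A)^2\exp(-C\|g\|_{H^m}^2)$.*

Part 2 is the Gaussian isoperimetric inequality. Part 3 follows from the Cameron–Martin formula and the Cauchy–Schwarz inequality.

### 3.1. Proof of Theorem 1

*Upper bound.* For admissible $s$, Theorem 3 gives
$$\max|a\nabla u|\le C(1+\sigma|\xi|_s)^{(d-1)/s}.$$
By Lemma 1, $\omega(b,\sigma)\le\exp(-c\sigma^{-2}b^{2s/(d-1)})$ for large $b$ and all $\sigma\le\sigma_0$. It remains to take $s$ close to $\nu_*$.

*Lower bound.* Let $u_0$ be the solution for $a=a_0$. It is not constant. After a rigid motion and a rescaling of $f$, we may assume that $\bar B_{4\delta}\subset U$ and $|\nabla u_0-e_1|\le1/100$ on $B_{4\delta}$, for some $\delta>0$.

Take $h$ from Proposition 2 with $\kappa=1/2$ and $\beta$ large, and put $\lambda=L/\delta$. Choose an admissible $s$ with
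$$\beta(d-1)(\nu_*/s-1)\le1/4.$$
Write $f=f_1+f_2$, where $f_2$ is the restriction of $f$ to $\bigcup_{1\le i<n}\lambda^{-1}B_8(z_i)$. This set has volume at most $CL^{1/2-d}$.

Let $\mathcal A=\{\bar\xi:\sigma_0|\bar\xi|_s\le\delta_1\}$, which has positive probability. For $\bar\xi\in\mathcal A$ put $\bar a=a_0e^{-\sigma\bar\xi}$, and let $\bar u$ be the solution with data $(\bar a,f_1)$. The $C^{1,\alpha}$ estimate (Gilbarg and Trudinger, 2001, §8.11) gives
$$\|\nabla\bar u-\nabla u_0\|_\infty\le C(\delta_1+\|f_2\|_{L^{2d}})\le1/100$$
if $\delta_1$ is small and $L$ is large. Hence $\bar a(\cdot/\lambda)$ and $\bar\psi=\lambda\bar u(\cdot/\lambda)$ satisfy the hypotheses of Proposition 2 in $D=\lambda U$.

Now take $\xi=\bar\xi-\sigma^{-1}h(\lambda\,\cdot)$, so that $a=\bar ae^{h(\lambda\cdot)}$. Write $u=u_1+u_2$, where $u_j$ has data $(a,f_j)$. Proposition 2 gives
$$\sup_{B_{2\delta}}|a\nabla u_1|\ge r^{1-d}.$$
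By (5), $K=1+|\log a|_s\le C(\log L)^3L^sr^{-\nu_*}$. Proposition 1 and (3) therefore give
$$\sup_{B_{2\delta}}|a\nabla u_2|\le C\big(K^{(d-1)/s}L^{1/2-d}+1\big)\le C(\log L)^CL^{-1/4}r^{1-d}+C .$$
So $\max|a\nabla u|>r^{1-d}/2$ for large $L$.

Finally, $\|h(\lambda\,\cdot)\|_{H^m}\le L^{m+1}r^{-\nu_*}$ for large $L$. By Lemma 1,
$$\omega(r^{1-d}/2,\sigma)\ge\mathbb P(\mathcal A)^2\exp\big(-C\sigma^{-2}r^{-2\nu_*-(2m+2)/\beta}\big).$$
Since $\beta$ is arbitrarily large, the lower bound follows. ∎

### 3.2. Proof of Theorem 2

We need four lemmas. The first describes a typical medium.

**Lemma 2.** *We have $\mathbb E|q(0)|^2<\infty$, and there is a set $\Omega_0$ of realizations, of probability one, with the following properties.*

1. *For $\xi\in\Omega_0$, $\varepsilon>0$ and all sufficiently large $R$,*
$$\sup_{B_R}\big(a+a^{-1}+|\nabla\psi|\big)\le R^\varepsilon,\qquad\langle a^d+a^{-d}\rangle_{B_R}\le2\,\mathbb E(a^d+a^{-d}).\tag{8}$$
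*Moreover, $\sup_{B_R}|\psi(x)-\psi(0)-x_1|=o(R)$.*
2. *Let $\xi,\bar\xi\in\Omega_0$, with associated fields $(a,\psi)$ and $(\bar a,\bar\psi)$. If $\bar\psi+w$ is $a$-harmonic in $\mathbb R^d$ and $\int_{B_R}|\nabla w|^2=O(R)$, then $\nabla\psi=\nabla\bar\psi+\nabla w$.*

In Lemmas 3 and 5, $\mathcal Z\subset\mathbb Z^d$ contains $0$ and has at most $N$ points, and $S=\bigcup_{z\in\mathcal Z}\bar B_d(z)$.

**Lemma 3.** *There are finitely many Lipschitz functions $\eta_i$, supported in balls $B_{\rho_i}(y_i)$ with $\rho_i\le CN$, such that $\sum_i\eta_i=1$ on $S$, $\nabla\eta_i=0$ a.e. on $S$, and*
$$\sum_i\big(\|\eta_i\|_{L^2}+\rho_i\|\nabla\eta_i\|_{L^2}\big)\le CN^{p/2}.$$
*There is also a Lipschitz function $\chi\ge0$, supported in $B_{CN}$, with $\chi=1$ on $B_2$, $\nabla\chi=0$ a.e. on $S$, and*
$$|\operatorname{supp}\chi|\le CN^p,\qquad\|\nabla\chi\|_{L^2}\le CN^{p/2-1}.$$

**Lemma 4.** *Let $\bar q$ be bounded, continuous and divergence-free in a ball of radius $\rho$. There is a matrix field $\mathsf P$ on the ball, with $|\mathsf P|\le C\rho\sup|\bar q|$, such that*
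$$\mathcal R[\eta]=\eta\bar q+\mathsf P\nabla\eta$$
*is divergence-free in $\mathbb R^d$ for every Lipschitz $\eta$ compactly supported in the ball.*

**Lemma 5.** *Let $a=\bar ae^h$ be locally Hölder continuous, with $|h|\le1$ outside $S$. Suppose that $R\ge8dN$ and $\langle\bar a^d+\bar a^{-d}\rangle_{B_{2R}}\le M_0$. There is $\alpha=\alpha(d,M_0)>0$ such that every $a$-harmonic function $v$ in $B_{2R}$ satisfies*
$$\|a^{1/2}\nabla v\|_{L^2(B_R)}\le2^{-\alpha}\|a^{1/2}\nabla v\|_{L^2(B_{2R})}.$$

*Upper bound.* Let $\alpha$ correspond to $M_0=2\mathbb E(a^d+a^{-d})$. Fix an admissible $s$ and $0<\varepsilon<\min(\alpha/3,1/7)$. Choose $R_1$ so large that the set
$$\mathcal A=\{\bar\xi\in\Omega_0:\ (8)\text{ holds for all }R\ge R_1,\ \ |\bar\xi|_s\le R_1\text{ on }B_2\}$$
has probability at least $1/2$. By Lemma 1, outside an event of probability $e^{-T/2}$ we have $\xi\in\Omega_0$ and
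$$a=\bar ae^h,\qquad\bar\xi\in\mathcal A,\qquad\|h\|_{H^m}^2\le CT .$$
We bound $q$ deterministically on this event, for large $T$.

*Step 1: isolating the exceptional set.* Let $\mathcal Z$ consist of $0$ and all $z\in\mathbb Z^d$ such that $|h|>1$ somewhere in the unit cube $Q_z$ centered at $z$. Since $m>d/2$,
$$\sum_z\sup_{Q_z}|h|^2\le C\|h\|_{H^m}^2 .$$
Thus $\mathcal Z$ has at most $N=CT$ points, and $|h|\le1$ outside $S$. With $\bar q=\bar a\nabla\bar\psi$ and the functions of Lemmas 3 and 4, define
$$\tilde\psi=\bar\psi-\sum_i\eta_i\big(\bar\psi-\bar\psi(y_i)\big),\qquad\tilde q=\bar q-\sum_i\mathcal R[\eta_i].$$
Then $\tilde q$ is divergence-free, and both $\nabla\tilde\psi$ and $\tilde q$ vanish a.e. on $S$.

Let $R_0$ be a sufficiently large multiple of $N$. For $R\ge R_0$, every ball $B_{\rho_i}(y_i)$ that meets $B_R$ lies in $B_{2R}$. Hence (8) and Lemma 3 give
$$\|\nabla(\tilde\psi-\bar\psi)\|_{L^2(B_R)}+\|\tilde q-\bar q\|_{L^2(B_R)}\le CR^{2\varepsilon}N^{p/2}.\tag{9}$$
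The field $G=a\nabla\tilde\psi-\tilde q$ vanishes on $S$. Outside $S$, the coefficients $a$ and $\bar a$ are comparable and
$$G=a\nabla(\tilde\psi-\bar\psi)+(e^h-1)\bar q-(\tilde q-\bar q).$$
Since $\|h\|_{L^2}^2\le CN$, we obtain
$$\|a^{-1/2}G\|_{L^2(B_R)}\le CR^{3\varepsilon}N^{p/2}\qquad(R\ge R_0).\tag{10}$$
The values of $h$ on $S$ play no role in this estimate.

*Step 2: correcting $\tilde\psi$.* Write $G=\sum_{k\ge0}G_k$, where $G_0$ is the restriction of $G$ to $B_{R_0}$ and $G_k$ is its restriction to $B_{2^kR_0}\setminus B_{2^{k-1}R_0}$. The Riesz theorem, in the space of finite-energy functions modulo constants, gives $w_k$ with
$$\nabla\cdot(a\nabla w_k+G_k)=0,\qquad\|a^{1/2}\nabla w_k\|_{L^2}\le C(2^kR_0)^{3\varepsilon}N^{p/2}.$$
For $k\geq1$, $w_k$ is $a$-harmonic in $B_{2^{k-1}R_0}$. By Lemma 5, when $k>j$ its energy norm on $B_{2^jR_0}$ is smaller by the factor $2^{-\alpha(k-1-j)}$.

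Normalize each $w_k$ to have mean zero on $B_1$. Since $3\varepsilon<\alpha$, the sum $w=\sum w_k$ converges in $H^1_{\rm loc}$, and
$$\|a^{1/2}\nabla w\|_{L^2(B_R)}\le CR^{3\varepsilon}N^{p/2}\qquad(R\ge R_0).\tag{11}$$
The function $\tilde\psi+w$ is $a$-harmonic, and $\tilde\psi-\bar\psi$ has compact support. Since $h$ is bounded, (8) and (11) give $\int_{B_R}|\nabla w|^2=O(R^{7\varepsilon})$ as $R\to\infty$. Lemma 2 now shows that $\nabla\psi=\nabla\tilde\psi+\nabla w$.

*Step 3: the current and the flux.* Take $\chi$ from Lemma 3. By (4), (8), (9) and (11), $\psi$ has in $B_2$ the current bound
$$F\le\|a^{1/2}\nabla\chi\|_{L^2}\,\|a^{1/2}\nabla\psi\|_{L^2(\operatorname{supp}\chi\setminus S)}\le CN^{p-1+4\varepsilon}.$$
On $B_2$ we have $|\log a|_s\le\sigma R_1+C\|h\|_{H^m}\le CT^{1/2}$. Proposition 1 yields
$$\mathbb P\Big\{\max_{\bar B_1}|q|>CT^{\,p-1+\frac{d-1}{2s}+4\varepsilon}\Big\}\le e^{-T/2}.$$
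Taking $\varepsilon$ small and $s$ close to $\nu_*$ proves the upper bound.

*Lower bound.* Take $h$ from Proposition 2 with $\beta=1/(2\nu_*)$ and $\kappa$ small. Then $\|h\|_{H^m}^2\le L^{1+3\kappa}$ for large $L$. Let $\mathcal A_L$ be the set of $\bar\xi\in\Omega_0$ that satisfy (6) and for which $\xi=\bar\xi-h/\sigma\in\Omega_0$. By Lemmas 1 and 2, $\mathbb P(\mathcal A_L)\to1$.

For $\bar\xi\in\mathcal A_L$, the Riesz theorem gives $w\in\mathcal V$ such that $\bar\psi+w$ satisfies (7). By Lemma 2, $\bar\psi+w$ is the harmonic coordinate of $\xi$, up to a constant. Put
$$2b=L^{p-1-\kappa}r^{1-d}=L^{1/\gamma_\infty-\kappa},\qquad Z=\langle|q|\rangle_{B_{3r}}.$$
Proposition 2, Lemma 1 and stationarity give
$$n\,\mathbb P\{Z\ge2b\}\ge\mathbb P(\mathcal A_L-h/\sigma)\ge\exp(-CL^{1+3\kappa}).$$
By Jensen's inequality and stationarity,
$$b\,\mathbb P\{Z\ge2b\}\le\mathbb E(Z-b)_+\le\mathbb E(|q(0)|-b)_+\le\big(\mathbb E|q(0)|^2\big)^{1/2}\,\mathbb P\{|q(0)|>b\}^{1/2}.$$
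Hence $\mathbb P\{|q(0)|>b\}\ge\exp(-L^{1+4\kappa})$ for large $L$. Letting $\kappa\to0$ completes the proof. ∎

### 3.3. Proof of propositions

The next lemma converts a current bound into a pointwise bound wherever the flux is nearly constant.

**Lemma 6.** *Let $u\in C^1(B_\rho(x_*))$ have current bound $F$ in this ball, and let $q=a\nabla u$. If $|q-q(x_*)|\le|q(x_*)|/4$ in the ball, then $|q(x_*)|\le C\rho^{1-d}F$.*

**Proof of Proposition 1.** Write $\varphi=\log a$ and $q=a\nabla u$.

*Step 1: localization.* Let $x_0$ maximize $(3/2-|x|)^{d-1}|q(x)|$ over $\bar B_{3/2}$. Put $\delta=(3/2-|x_0|)/2$ and $M=|q(x_0)|$. Then $|q|\le2^{d-1}M$ on $B_\delta(x_0)$, and $\sup_{B_1}|q|\le C\delta^{d-1}M$.

Replace $u$ by $\delta^{-1}u(x_0+\delta\,\cdot)$. This does not increase $K$ or $\|f\|_\infty$, and it replaces $F$ by $\delta^{1-d}F$. It therefore suffices to bound $M=|q(0)|$ under the extra assumption that $|q|\le CM$ on $B_1$. We may also assume $\|f\|_\infty\le M$.

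Put $r=K^{-1/s}/2$ and $\alpha=\min(s,1/2)$. We shall prove that
$$|q(y)-q(0)|\le C(|y|/r)^\alpha M\qquad(|y|\le r/2).\tag{12}$$
Lemma 6 with $\rho=cr$ then finishes the proof.

*Step 2: the case $s\le1$.* The function $\varphi(r\,\cdot)-\varphi(0)$ is bounded in $C^{0,\alpha}(B_1)$ by an absolute constant. The interior $C^{1,\alpha}$ estimate, applied to $a(0)(u(r\,\cdot)-u(0))/r$, gives (12).

*Step 3: the case $s>1$.* Now $\varphi$ can vary greatly over $B_r$, and we use an equation for $q$ itself. Since $u\in W^{2,k}_{\rm loc}$ for all finite $k$,
$$\nabla\cdot q=-f,\qquad\partial_iq_k-\partial_kq_i=q_k\partial_i\varphi-q_i\partial_k\varphi .$$
Consequently, in the sense of distributions,
$$\Delta q_k=\sum_i\partial_i(q_k\partial_i\varphi-q_i\partial_k\varphi)-\partial_kf .$$
Let $X$ be a solution of $\dot X=\nabla\varphi(X)$, and put
$$v(t,y)=q(X(t)+y),\qquad B(t)=\nabla\varphi(X(t)),\qquad\tilde B(t,y)=\nabla\varphi(X(t)+y)-B(t).$$
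Since $\partial_tv=B\cdot\nabla v$, we obtain
$$\partial_tv_k-\Delta v_k=-B_kf+\partial_kf-\sum_i\partial_i\big(\tilde B_iv_k-\tilde B_kv_i\big),$$
with $f$ evaluated at $X(t)+y$. Thus every component of $v$ satisfies
$$\partial_tv-\Delta v=g+\nabla\cdot G,\qquad|g|\le CKM,\qquad|G|\le CM\big(1+K|y|^{s-1}\big).\tag{13}$$

We recall the interior estimate for the heat equation. A solution of $\partial_tv-\Delta v=g+\nabla\cdot G$ in $(-\rho^2,0]\times B_\rho$ satisfies, for $|y|\le\rho/2$,
$$|v(0,y)-v(0,0)|\le C(|y|/\rho)^{1/2}\big(\|v\|_\infty+\rho^2\|g\|_\infty+\rho\|G\|_\infty\big).\tag{14}$$
Take $X(0)=0$. Because $s\le2$, we have $Kr^2\le1/4$ and $Kr^s\le1$. So $X(t)+B_r\subset B_1$ for $-r^2\le t\le0$, and (14) with $\rho=r$ gives (12). ∎

**Proof of Proposition 2.** *Step 1: the wire.* Choose a smooth function $0\le W\le1$, with derivatives bounded independently of $L$, such that:

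- $W$ is supported where $0\le x_1\le L$, $|x'|\le1$ and $\operatorname{dist}(x_1,\ell\mathbb Z)\ge3$;
- $W=1$ where $0\le x_1\le L$, $|x'|\le1/2$ and $\operatorname{dist}(x_1,\ell\mathbb Z)\ge4$.

Fix $\zeta\in C_c^\infty(B_6)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_5$. Put
$$Y(y)=(1+y_1^2-|y'|^2)(1+|y|^2)^{\nu_*/2-1},\qquad Y_r(x)=\zeta(x)Y(x/r),$$
$$h=A\Big(W+\sum_{i=1}^{n-1}Y_r(\cdot-z_i)\Big),\qquad A=(\log L)^2 .$$

If $\nu\ge2$, then $Y$ is a quadratic polynomial and $\|Y_r\|_{H^m}\le Cr^{-2}$. If $\nu<2$, split $Y_r$ smoothly into $O(\log L)$ dyadic pieces. The piece at scale $2^jr$ has $H^m$ norm at most $C2^{j\nu}(2^jr)^{d/2-m}=Cr^{-\nu}$. Together with $\|W\|_{H^m}\le CL^{1/2}$ and the embedding $H^m\subset C^s$, this proves (5).

Direct calculation shows that
$$Y\ge\tfrac13\ \text{ if }|y'|\le\tfrac12(1+|y_1|),\qquad Y<0\ \text{ if }|y'|\ge2\text{ and }|y_1|\le\tfrac14(1+|y'|).\tag{15}$$
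Let $\rho(t)=\min\{1,\ r+\min_{1\le i<n}|t-i\ell|\}$ and
$$\Gamma=\{4\le x_1\le L-4,\ |x'|\le\rho(x_1)/2\}.$$
By (15), $h\ge A/3$ on $\Gamma$. Moreover, $\{h<0\}\subset\bigcup_iB_6(z_i)$, and $h$ vanishes outside the tube $\mathcal T=\{0\le x_1\le L,\ |x'|\le6\}$. Here and below, unions and sums run over $1\le i<n$. Write $\mathcal N=\bigcup_iB_{3r}(z_i)$ and $q=a\nabla\psi$.

*Step 2: comparison fields.* Apply Lemma 4 in each $B_8(z_i)$, with a cutoff equal to $1$ on $B_6(z_i)$ and supported in $B_7(z_i)$. Subtracting the resulting fields from $\bar q$ gives $\tilde q$ with the following properties. It vanishes on each $B_6(z_i)$, it equals $\bar q$ outside $\bigcup_iB_7(z_i)$, it satisfies $|\tilde q|\le C\Lambda^2$ on $B_{2L}$, and $\tilde q-\bar q$ is divergence-free.

Let $H$ be a nondecreasing Lipschitz function, equal to $0$ on $(-\infty,-1/4]$ and to $1$ on $[1/4,\infty)$. Define a staircase
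$$\Psi(x)=\bar\psi(0)+\sum_i\big(\bar\psi(z_i)-\bar\psi(z_{i-1})\big)H\Big(\frac{x_1-i\ell}{r+|x'|}\Big).$$
Put $\chi=(1-\operatorname{dist}(\cdot,\mathcal T)/R)_+$, with $R=\ell/2$ if $d=2$ and $R=1$ if $d\ge3$, and set
$$\tilde\psi=\bar\psi+\chi(\Psi-\bar\psi).$$
By (15), $\nabla\tilde\psi=0$ a.e. on $\{h>0\}\setminus\mathcal N$. On $\mathcal N$ we have $|\nabla\tilde\psi|\le C\Lambda\ell/r$.

On $\operatorname{supp}\chi$ we have $|\Psi-\bar\psi|\le C\Lambda\ell$. The transition regions of the steps are disjoint there, and each contributes at most $C\Lambda^2\ell^2\log L$ to $\int|\nabla\Psi|^2$. Therefore
$$\int|\nabla(\tilde\psi-\bar\psi)|^2\le C\Lambda^2\Big(\ell^2\|\nabla\chi\|_{L^2}^2+|\operatorname{supp}\chi|+n\ell^2\log L\Big)\le C\Lambda^2\frac{L^p\log L}{n}.\tag{16}$$

Define
$$E=\int a^{-1}|q-\tilde q|^2,\qquad E_0=\int_{D\setminus\mathcal N}a\,|\nabla\tilde\psi-a^{-1}\tilde q|^2 .$$
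We estimate $E_0$ on three sets. On $\{h>0\}$, which has volume $O(L)$, we have $\nabla\tilde\psi=0$ and $a^{-1}\le\Lambda$. On $\{h<0\}$ we have $\tilde q=0$ and $a\le\Lambda$. On $\{h=0\}$,
$$\nabla\tilde\psi-a^{-1}\tilde q=\nabla(\tilde\psi-\bar\psi)-\bar a^{-1}(\tilde q-\bar q).$$
With (16), this gives
$$E_0\le C\Lambda^5L^p(\log L)/n.\tag{17}$$

By (7), $\int(q-\tilde q)\cdot\nabla(\psi-\tilde\psi)=0$. Substituting $\nabla\psi=a^{-1}(q-\tilde q)+a^{-1}\tilde q$ yields
$$E=\int(q-\tilde q)\cdot(\nabla\tilde\psi-a^{-1}\tilde q)\le\frac{C\Lambda\ell}{r}\int_{\mathcal N}|q|+(EE_0)^{1/2}.\tag{18}$$

*Step 3: the wire draws a large energy.* We claim that
$$E\ge\frac{cL^p}{\Lambda\log L}.\tag{19}$$
We may assume $E\le L^p$. Since $a^{-1}\le\Lambda e^{-A/3}$ on $\Gamma$, it follows that $\int_\Gamma|\nabla\psi|\le L^Ce^{-A/6}$. This is smaller than every negative power of $L$.

Fix a ball $\mathsf D\subset\{y'\in\mathbb R^{d-1}:1/4<|y'|<1/2\}$, and let $\mathcal Mv(t,\tau)$ be the average of $v(t,\tau y')$ over $y'\in\mathsf D$. The oscillation of $\mathcal M\psi(t,\rho(t))$ on $[4,L-4]$ is at most $Cr^{1-d}\int_\Gamma|\nabla\psi|\le1$.

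Call $t\in[0,L]$ regular if $\operatorname{dist}(t,\ell\mathbb Z)>7$; then $\rho(t)=1$. Put $w=\psi-\bar\psi$. For regular $t\le L/4$ and $t'\ge3L/4$, assumption (6) gives
$$|\mathcal Mw(t,1)-\mathcal Mw(t',1)|\ge L/4.\tag{20}$$

On the other hand, $|\partial_\tau\mathcal Mw(t,\tau)|^2\le C\tau^{1-d}\int_{\tau\mathsf D}|\nabla w(t,\cdot)|^2$. Each point $x'$ belongs to $\tau\mathsf D$ only for a set of $\tau$ of bounded measure with respect to $d\tau/\tau$. The Cauchy–Schwarz inequality thus gives
$$|\mathcal Mw(t,1)-\mathcal Mw(t,L)|^2\le C\Big(\int_1^L\tau^{2-d}d\tau\Big)\int_{|x'|<L}|\nabla w(t,x')|^2dx',$$
and the factor in parentheses is at most $L^{3-p}\log L$. Similarly,
$$|\mathcal Mw(t,L)-\mathcal Mw(t',L)|^2\le CL^{2-d}\int_{[0,L]\times L\mathsf D}|\nabla w|^2 .$$
Average these bounds over regular $t\le L/4$ and $t'\ge3L/4$, and compare with (20). This yields
$$\int_{\mathcal O}|\nabla w|^2\ge\frac{cL^p}{\log L},\qquad\mathcal O=B_{2L}\setminus\bigcup_iB_7(z_i).$$
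On $\mathcal O$ we have $h\ge0$ and $\tilde q=\bar q$, so that
$$\nabla w=a^{-1}(q-\tilde q)+(e^{-h}-1)\nabla\bar\psi .$$
Hence $\int_{\mathcal O}|\nabla w|^2\le2\Lambda E+C\Lambda^2L$, and (19) follows.

*Step 4: conclusion.* By (17) and (19), $E_0/E\le C\Lambda^6(\log L)^2/n\to0$. So (18) gives
$$E\le C\Lambda Lr^{d-1}\max_i\langle|q|\rangle_{B_{3r}(z_i)}.$$
Combining this with (19) and $\Lambda^2\log L=o(L^\kappa)$ proves the proposition. ∎

### 3.4. Proof of Theorem 3

Put $\varphi=\log a$, $K=1+|\varphi|_s$, $r=K^{-1/s}$ and $M=\max_{\bar U}|q|$. Let $x_0$ be a point where the maximum is attained. We may assume $\|f\|_{C^1}\le M$, and we shall show that
$$M\le Cr^{1-d}\|f\|_{L^1}.\tag{21}$$

If $s\le1$, the $C^{1,\alpha}$ estimate up to the boundary gives the analogue of (12) on $\bar U\cap B_{cr}(x_0)$. For small $\rho$, the set $U\cap B_\rho(x_0)$ contains a ball of radius $c\rho$. Lemma 6 and (3) then give (21).

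Now let $s>1$. By approximation we may take $\varphi$ and $f$ smooth. Extend $\varphi$ to $\mathbb R^d$ with $|\varphi|_s\le CK$. Schauder estimates at the scale $1/K$ give the crude bound
$$|\nabla q|\le CKM.\tag{22}$$
For small $\varepsilon>0$ put $\theta=\varepsilon^2r^2$. Then $K\theta$, $\theta^{1/2}$ and $K\theta^{s/2}$ are all at most $\varepsilon$. Constants below are independent of $\varepsilon$ until it is fixed.

*Step 1: the flux on the boundary.* Near a given boundary point use coordinates $(y,z)\in\mathbb R^{d-1}\times[0,\infty)$, where $z$ is the distance to $\partial U$ and the given point is the origin. The charts are taken from a uniform family of half-balls. Let $\mathsf g$ be the inverse of the tangential metric and $\mu$ the volume density. Primes denote derivatives in $y$. Put
$$\Phi=\varphi+\log\mu,\qquad w=e^\Phi\partial_zu,\qquad J=e^\Phi\mathsf g\nabla'u,\qquad\tilde f=\mu f,$$
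and let $\mathsf b=(\mathsf b',\mathsf b_d)=(\mathsf g\nabla'\Phi,\partial_z\Phi)$. The equation, and the equality of mixed derivatives of $u$, give
$$\partial_zw+\nabla'\cdot J=-\tilde f,\qquad\partial_zJ=\mathsf b_dJ+(\partial_z\mathsf g)\mathsf g^{-1}J+\mathsf g\nabla'w-w\mathsf b' .$$
On $z=0$ we have $J=0$, hence $\partial_zw=-\tilde f$, and also $|w|=\mu|q|$.

Let $X$ solve $\dot X=-\mathsf b(X)$, $X(0)=0$, with Skorokhod reflection at $z=0$. For $t\le\theta$ it stays within distance $C\varepsilon$ of the origin. Put $B=\mathsf b(X(t))$, $\mathsf g_t=\mathsf g(X(t))$ and
$$\mathcal L_t=\partial_z^2+\nabla'\cdot\mathsf g_t\nabla'-B\cdot\nabla .$$
Eliminating $\partial_zJ$ from the two identities gives
$$\mathcal L_tw=\nabla'\cdot G+B_d\tilde f-\partial_z\tilde f,$$
$$G=w(\mathsf b'-B')-(\mathsf b_d-B_d)J-(\partial_z\mathsf g)\mathsf g^{-1}J-(\mathsf g-\mathsf g_t)\nabla'w .$$
Only tangential derivatives of $G$ occur.

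Let $\hat w=\zeta w$, where $\zeta$ is a fixed cutoff in the chart, equal to $1$ near the origin, with $\partial_z\zeta=0$ on $z=0$. By (22), on the whole half-space,
$$\mathcal L_t\hat w=\nabla'\cdot\hat G+\hat g,\qquad|\hat g|\le CKM,\qquad|\hat G(t,x)|\le CM\big(1+K|x-X(t)|^{s-1}\big).$$

Let $\Xi_t$ be the diffusion with generator $\mathcal L_t$, normally reflected at $z=0$ and started at $(y,0)$, where $|y|\le\varepsilon^2r$. The coefficients of $\mathcal L_t$ depend only on $t$. Hence the tangential part of $\Xi_t$ is Gaussian, has covariance comparable to $tI$, and is independent of the normal part. The Skorokhod map is Lipschitz in the supremum norm, so $\mathbb E|\Xi_t-X(t)|^2\le C\theta$ for $t\le\theta$. The boundary local time $\mathsf l$ satisfies $\mathbb E\,\mathsf l_\theta\le C(K\theta+\theta^{1/2})$.

Itô's formula gives
$$\hat w(y,0)=\mathbb E\hat w(\Xi_\theta)-\int_0^\theta\mathbb E(\nabla'\cdot\hat G+\hat g)(t,\Xi_t)\,dt+\mathbb E\int_0^\theta(\zeta\tilde f)(\Xi_t)\,d\mathsf l_t .$$
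Gaussian integration by parts in the tangential variables shows that
$$|\mathbb E\nabla'\cdot\hat G(t,\Xi_t)|\le Ct^{-1/2}M\big(1+K\theta^{(s-1)/2}\big).$$
So the last two terms in Itô's formula are at most $C\varepsilon M$ in absolute value. The first term is Lipschitz in $y$ with constant $CM\theta^{-1/2}$. Therefore
$$|w(y,0)-w(0,0)|\le C\varepsilon M\qquad(|y|\le\varepsilon^2r).$$

Comparison with the solution for the force $|f|$ shows that $\int_{\partial U}|q|\le\|f\|_{L^1}$. Averaging over $y$ now gives
$$\max_{\partial U}|q|\le C\varepsilon M+C(\varepsilon^2r)^{1-d}\|f\|_{L^1}.$$
For a small fixed $\varepsilon$, this proves (21) if $\max_{\partial U}|q|>M/4$.

*Step 2: moving away from the boundary.* Suppose that $|q|\le M/4$ on $\partial U$. Let $\dot X=\nabla\varphi(X)$ with $X(0)=x_0$, and put
$$v(t,y)=M^{-1}q(x_0)\cdot q(X(t)+y)\qquad(t\le0).$$
Equation (13) holds wherever $X(t)+y\in U$. Let $\Theta(v)=(v-M/3)_+^2$. The function $V=\Theta(v)$ vanishes near the moving boundary, and we extend it by zero to all $y\in\mathbb R^d$. Then $0\le V\le V(0,0)=4M^2/9$, and
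$$\partial_tV-\Delta V\le\Theta'(v)g+\nabla\cdot\big(\Theta'(v)G\big)+\tfrac14\Theta''(v)|G|^2 .$$
Let $\mathsf p_\tau$ be the heat kernel. Duhamel's formula and the bounds in (13) give, for $0<\tau\le\theta$,
$$\int\mathsf p_\tau(y)\big(V(0,0)-V(-\tau,y)\big)dy\le CM^2\big(K\tau+\tau^{1/2}+K\tau^{s/2}+K^2\tau^s\big)\le C\varepsilon M^2 .$$
Thus $\{y:V(-\tau,y)=0\}$ has $\mathsf p_\tau$-measure at most $C\varepsilon$. This set contains the complement of $U-X(-\tau)$.

Fix $\varepsilon$ small. The exterior ball condition then forces
$$B_{2\sqrt\tau}(X(-\tau))\subset U\qquad(0<\tau\le\theta).$$
Moreover, with $\rho^2=\theta/2$, there is $y_0\in B_\rho$ such that $V(-\rho^2,y_0)>0$. At the point $x_*=X(-\rho^2)+y_0$ we have $|q(x_*)|>M/3$.

The cylinder $(-2\rho^2,-\rho^2]\times B_\rho(y_0)$ lies in the moving domain. Applying (13) and (14) there to each component of $q$ gives
$$|q(x_*+y)-q(x_*)|\le C(|y|/\rho)^{1/2}M\qquad(|y|\le\rho/2).$$
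Lemma 6 and (3) now yield (21). ∎

## Appendix A. Proof of supporting lemmas

**Proof of Lemma 2.** Assumption A1 implies that $\xi$ is ergodic and that its covariance is integrable and Hölder continuous at $0$. We use two known results that apply under these conditions.

- Clozeau et al. (2024, Proposition 3.3): the random variable $\int_{B_1}a|\nabla\psi_i|^2$ has moments of all orders.
- Bella et al. (2018, Theorem 1 and Lemma 2, with both moment exponents equal to $2d$): put $t=4d/(2d-1)$. Almost surely, $\langle|\psi_i-x_i|^t\rangle_{B_R}^{1/t}=o(R)$, and every $a$-harmonic function $v$ on $\mathbb R^d$ with $\langle|v|^t\rangle_{B_R}^{1/t}=O(R)$ is a linear combination of $1,\psi_1,\dots,\psi_d$.

The first result, (4) and Proposition 1 show that $\sup_{B_1}|q|$ has all moments. So does $\sup_{B_1}(a+a^{-1})$, and therefore so does $\sup_{B_1}|\nabla\psi|$. The Borel–Cantelli lemma gives the first bound in (8), and the ergodic theorem gives the second.

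By the ergodic theorem, the functions $R^{-1}\psi(R\,\cdot)-x_1$ are almost surely bounded in $W^{1,2d}(B_1)$. They tend to zero in $L^t$, hence uniformly by compact embedding. This proves part 1.

For part 2, the Sobolev–Poincaré inequality gives
$$\big\langle|w-\langle w\rangle_{B_R}|^t\big\rangle_{B_R}^{1/t}=O(R^{1/2}).$$
Summing over dyadic radii gives $\langle|w|^t\rangle_{B_R}^{1/t}=O(R^{1/2})$. Thus $\bar\psi+w-\psi$ is $a$-harmonic and sublinear. It is a linear combination of $1$ and the $\psi_i$, and sublinearity forces it to be constant. ∎

**Proof of Lemma 3.** Suppose first that $d\ge3$. Let $V_i$ be the components of $\{\operatorname{dist}(\cdot,S)<1\}$, and let $V_i$ contain $n_i$ points of $\mathcal Z$. Its diameter and its volume are at most $Cn_i$. Put
$$\eta_i=(1-\operatorname{dist}(\cdot,S))_+\mathbf 1_{V_i},\qquad\rho_i=Cn_i .$$
The sum in the lemma is at most $C\sum n_i^{3/2}\le CN^{3/2}$. For $\chi$, take the $\eta_i$ whose component contains the origin.

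Now let $d=2$. For $z\in\mathcal Z$, let $\tau(z)\in[40,40N]$ be the largest $\tau$ for which $\bar B_\tau(z)$ contains at least $\tau/40$ points of $\mathcal Z$. Choose $y_1\in\mathcal Z$ maximizing $\tau$, discard all points within distance $2\tau(y_1)$ of it, and repeat with the remaining points. The radii $\tau_i=\tau(y_i)$ are nonincreasing, and the discs $\bar B_{\tau_i}(y_i)$ are disjoint. Hence $\sum\tau_i\le40N$. Also $S\subset\bigcup_i B_{3\tau_i}(y_i)$.

By maximality, $\bar B_{5\tau_i}(y_i)$ contains fewer than $\tau_i/8$ points of $\mathcal Z$. So for at least half of the radii in $(3\tau_i,4\tau_i)$, the circle about $y_i$ misses $S$. There is therefore a radial cutoff $\chi_i$, equal to $1$ on $B_{3\tau_i}(y_i)$ and to $0$ outside $B_{4\tau_i}(y_i)$, with $|\nabla\chi_i|\le2/\tau_i$ and $\nabla\chi_i=0$ a.e. on $S$. Put
$$\eta_i=\chi_i\prod_{l<i}(1-\chi_l),\qquad\rho_i=5\tau_i .$$
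Then $\sum\eta_i=1$ on $S$. By disjointness, a given point lies in the supports of boundedly many $\chi_l$ with $\tau_l$ in any one dyadic range. Hence
$$|\nabla\eta_i|\le\sum_{l\le i}|\nabla\chi_l|\le C/\tau_i ,$$
and the sum in the lemma is at most $C\sum\tau_i\le CN$.

Finally, for at least half of the radii in $(8N,16N)$ the circle about the origin misses $S$. Take for $\chi$ a radial cutoff that varies only on these radii, with $|\nabla\chi|\le C/N$. ∎

**Proof of Lemma 4.** Center the ball at the origin and define the antisymmetric matrix
$$\mathsf P_{kl}(x)=\int_0^1t^{d-2}\big(\bar q_k(tx)x_l-\bar q_l(tx)x_k\big)\,dt .$$
If $\bar q$ is smooth and divergence-free, then
$$\sum_l\partial_l\mathsf P_{kl}=\int_0^1\frac{d}{dt}\big(t^{d-1}\bar q_k(tx)\big)\,dt=\bar q_k(x).$$
By mollification the identity holds weakly for continuous $\bar q$. Thus $\mathcal R[\eta]_k=\sum_l\partial_l(\eta\mathsf P_{kl})$, which is divergence-free by antisymmetry. ∎

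**Proof of Lemma 5.** The radii $\rho\in(R,2R)$ for which $\partial B_\rho$ meets $S$ have measure at most $2dN\le R/4$. By Markov's inequality, those with $\langle\bar a^d+\bar a^{-d}\rangle_{\partial B_\rho}>CM_0$ have measure at most $R/4$. Among the remaining radii there is one for which
$$\int_{\partial B_\rho}a|\nabla v|^2\le\frac2R\int_{B_{2R}\setminus B_R}a|\nabla v|^2 .$$
On this sphere $\langle a^d+a^{-d}\rangle_{\partial B_\rho}\le CM_0$. Hölder's inequality and the Sobolev embedding $W^{1,2d/(d+1)}\subset L^{2d/(d-1)}$ on the sphere give, for a suitable constant $v_0$,
$$\int_{\partial B_\rho}a|v-v_0|^2\le C\rho^2\int_{\partial B_\rho}a|\nabla v|^2 .$$
Integrating by parts,
$$\int_{B_R}a|\nabla v|^2\le\int_{\partial B_\rho}(v-v_0)\,a\,\partial_nv\le C\int_{B_{2R}\setminus B_R}a|\nabla v|^2 ,$$
with $C=C(d,M_0)$. Adding $C\int_{B_R}a|\nabla v|^2$ to both sides proves the lemma. ∎

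**Proof of Lemma 6.** We may assume $x_*=0$ and $q(0)=Me_1$ with $M>0$. Then $q_1\ge3M/4$ and $|q'|\le M/4$ on $B_\rho$. For $|x'|\le\rho/2$, the function $u$ increases strictly along the segment from $0$ to $(\rho/2,x')$, and decreases strictly along the segment from $0$ to $(-\rho/2,x')$. By compactness there is $\lambda>u(0)$ such that
$$u(-\rho/2,x')<u(0)<\lambda<u(\rho/2,x')\qquad\text{for all }|x'|\le\rho/2 .$$
Moreover, $\partial_1u>0$ and $a|\nabla u|^2\ge\frac34M\,\partial_1u$. Integrating first in $x_1$ and then in $x'$ gives
$$F\,(\lambda-u(0))\ge\int_{B_\rho\cap\{u(0)<u<\lambda\}}a|\nabla u|^2\ge cM\rho^{d-1}(\lambda-u(0)),$$
which is the claim. ∎
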